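\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerproblem}{Problem}
\newenvironment{problem}[1]
  {\renewcommand\theinnerproblem{#1}\innerproblem}{\endinnerproblem}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sect}{sect}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Zolotarev's problems for powers and sector functions]{Zolotarev's fifth and sixth problems for fractional powers and sector functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

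\begin{abstract}
Gawlik and Nakatsukasa found the best unimodular rational approximants to $\sqrt z$ on one arc of the unit circle and to $\sign(z)$ on two. We treat $z^\alpha$, $0<\alpha<1$, on one arc and the sector function $z/(z^p)^{1/p}$ on $p\ge3$ arcs, in every degree and for arcs of any length, both with and without the unimodularity constraint. For $z^\alpha$, and for the sector function when $p$ does not divide the degree, the constrained and unconstrained solutions are unique and differ by a constant factor. When $p$ divides the degree, there are exactly $p$ constrained solutions and exactly two unconstrained ones. We also extend Zolotarev's equation for the error to every $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

In 2020, Gawlik and Nakatsukasa~\cite{GN} added two problems to the four that Zolotarev solved in 1877. They determined the rational functions of modulus one on the unit circle that best match the phase of $\sqrt z$ on an arc, and of $\sign(z)$ on two opposite arcs. Their main theorem~\cite[Theorem 2.1]{GN} says that the first problem has one solution and the second has two, and it expresses them through elliptic functions.

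Two restrictions enter that theorem: the exponent is $1/2$, and only unimodular functions compete. In this paper we remove both. The answer for $z^\alpha$ is that unimodularity costs nothing but a scale factor. The answer for the $p$-valued analogue of $\sign(z)$ depends on the degree modulo $p$.

For two arcs, the unconstrained problem reduces to Zolotarev's third problem by a M\"obius map and the equivalence of Istace and Thiran~\cite{IT}; see also~\cite{TW}. That reduction is specific to a target with two values. For $e^{i\omega x}$ on an interval, Jawecki and Singh~\cite{JS} characterized best unimodular approximants by equioscillation of the phase. Jawecki~\cite{J} showed that their error is within a factor $2$ of the unconstrained one, and his degree-zero example displays the scale factor that appears below. Approximants of the sector function of the form $z/r(z^p)$ were used on rays in~\cite{G,GN2}, and bounds of Zolotarev type for Markov functions on real intervals are given in~\cite{BBL}. We know of no earlier determination of the best approximants on arcs for $\alpha\ne1/2$ or $p\ge3$.

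We now fix notation and state the problems. Let $\PP_l$ be the complex polynomials of degree at most $l$, let $\RR_{k,l}=\{P/Q: P\in\PP_k,\ 0\neq Q\in\PP_l\}$, and let
\[
\UU_m=\{r\in\RR_{m,m}: |r(z)|=1\text{ for }|z|=1\}.
\]
A polynomial or rational function is \emph{real} if its coefficients are. Powers are principal branches on $\Sigma=\mathbb C\setminus(-\infty,0]$, and $\HH$ is the upper half-plane. For $\Theta\in(0,\pi/2)$, put
\[
S_\Theta=\{e^{i\theta}:|\theta|\le2\Theta\},\qquad
T_{\Theta,p}=\{z:z^p\in S_\Theta\},\qquad
\sect_p(z)=\frac{z}{(z^p)^{1/p}}.
\]
The set $T_{\Theta,p}$ consists of $p$ arcs, and on each of them $\sect_p$ equals the $p$th root of unity at its center.

\begin{problem}{Z5($\alpha$)}
Minimize $\max_{z\in S_\Theta}|\arg(r(z)/z^\alpha)|$ over $r\in\UU_n$.
\end{problem}

\begin{problem}{Z6($p$)}
Minimize $\max_{z\in T_{\Theta,p}}|\arg(s(z)/\sect_p(z))|$ over $s\in\UU_m$.
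\end{problem}

The problems of~\cite{GN} are Z5($1/2$) and Z6($2$). The unconstrained versions are the following.

\begin{problem}{Z5$^*$($\alpha$)}
Minimize $\max_{z\in S_\Theta}|r(z)-z^\alpha|$ over $r\in\RR_{n,n}$.
\end{problem}

\begin{problem}{Z6$^*$($p$)}
Minimize $\max_{z\in T_{\Theta,p}}|s(z)-\sect_p(z)|$ over $s\in\RR_{m,m}$.
\end{problem}

Section~\ref{sec:sol} solves these four problems, and Section~\ref{sec:prop} studies the error of the solutions and their limits on short arcs.

\section{Solutions}\label{sec:sol}

Throughout, $\Theta\in(0,\pi/2)$, $\alpha\in(0,1)$, and $b=\pi\min(\alpha,1-\alpha)$.

\begin{theorem}\label{thm:five}
Let $n\ge1$, or let $n=0$ and $\alpha\le1/2$.
\begin{enumerate}
\item[(a)] Problem Z5($\alpha$) has exactly one solution. It has the form
\begin{equation}\label{rn}
r_n(z)=r_n(z;\alpha)=\prod_{j=1}^n\frac{1+a_jz}{z+a_j},\qquad a_j>0.
\end{equation}
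Its phase error has amplitude $\eps_n=\eps_n(\alpha)<b$ and equioscillates at exactly $2n+2$ points, including the ends of $S_\Theta$.
\item[(b)] Problem Z5$^*$($\alpha$) has exactly one solution, $(\cos\eps_n)\,r_n$. Its error is $\sin\eps_n$.
\item[(c)] For $n\ge1$, the function $z^\alpha$ has exactly one best uniform approximant $R_n$ from $\RR_{n,n-1}$ on $S_\Theta$. It is real and has $n$ negative zeros and $n-1$ negative poles. We write $E_n$ for its error.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:six}
Let $p\ge3$, $m\ge1$, $n=\lfloor m/p\rfloor$, and $\alpha=1/p$.
\begin{enumerate}
\item[(a)] If $p\nmid m$, then Problems Z6($p$) and Z6$^*$($p$) have exactly one solution each, namely
\[
\frac{z}{r_n(z^p)}\qquad\text{and}\qquad\frac{z\cos\eps_n}{r_n(z^p)},
\]
with errors $\eps_n$ and $\sin\eps_n$.
\item[(b)] If $p\mid m$, then Problem Z6$^*$($p$) has exactly two solutions, both with error $E_n$:
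\begin{equation}\label{two}
\frac{(1-E_n^2)\,z}{R_n(z^p)}\qquad\text{and}\qquad zR_n(z^{-p}).
\end{equation}
\item[(c)] If $p\mid m$, then Problem Z6($p$) has exactly $p$ solutions. They have degree $m$ and are permuted cyclically by $s(z)\mapsto\omega^{-1}s(\omega z)$, where $\omega=e^{2\pi i/p}$. Their error $\widetilde\eps$ satisfies $E_n<\sin\widetilde\eps<\sin\eps_{n-1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first function in~\eqref{two} vanishes at both $0$ and $\infty$, and the second has poles at both. Neither is a multiple of a unimodular function. Thus, for $p\ge3$, rescaling solves the unconstrained problem if and only if $p\nmid m$.
\end{remark}

\begin{remark}
For $\alpha\ne1/2$ we do not obtain a closed form for the $a_j$. They are determined by the equioscillation in Theorem~\ref{thm:five}(a), or by Theorem~\ref{thm:key} below. The solutions in Theorem~\ref{thm:six}(c) are distinguished by their winding between the arcs, but we give no formula for them.
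\end{remark}

The role that elliptic functions play in~\cite{GN} is played here by an eigenvalue problem. Let $(k,l)$ be $(n,n)$ or $(n,n-1)$, and let $N=k+l+2$. A \emph{node set} is a set $Z\subset S_\Theta$ of $N$ points that is closed under conjugation. Its polynomial $\Omega(z)=\prod_{\zeta\in Z}(\zeta-z)$ is real, and positive on $(-\infty,0]$. Define
\begin{equation}\label{lambda}
\|V\|^2=\sum_Z\frac{|V|^2}{|\Omega'|},\qquad
\lambda(Z,\alpha)=\min_{\substack{0\ne V\in\PP_l\\ V\text{ real}}}
\frac{\sin\pi\alpha}{\pi\|V\|^2}\int_0^\infty\frac{t^\alpha V(-t)^2}{\Omega(-t)}\,dt .
\end{equation}

\begin{theorem}\label{thm:key}
In the setting of Theorem~\ref{thm:five}(b) or (c),
\[
\min_{R\in\RR_{k,l}}\max_{z\in S_\Theta}|R(z)-z^\alpha|=\max_Z\lambda(Z,\alpha).
\]
For a suitable maximizing $Z$, the minimizer in~\eqref{lambda} is unique up to scale and is the denominator $Q$ of the best approximant $P/Q$. For this $Z$, the pairs in $\PP_k\times\PP_l$ that satisfy $\|\widetilde P-z^\alpha\widetilde Q\|\le\lambda(Z,\alpha)\|\widetilde Q\|$ are exactly the multiples of $(P,Q)$.
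\end{theorem}

Proving global optimality by such a weighted quadratic inequality is Ruttan's idea~\cite{R}; see also~\cite{ZYYZ}. His condition is sufficient but not necessary in general. Our task is to show that it holds here for every $\Theta$, with a one-dimensional space of equality.

\subsection{Proof of Theorem~\ref{thm:five}(a)}

Let $0<|\gamma|<1$, and let $G$ be a rational function without poles on $(-\infty,0]$ such that $z^\gamma G(z)=o(1/z)$ at infinity. Integration around the cut gives
\begin{equation}\label{cut}
\sum_{\Sigma}\Res\,\bigl(z^\gamma G(z)\bigr)=\frac{\sin\pi\gamma}{\pi}\int_0^\infty t^\gamma G(-t)\,dt .
\end{equation}
The first lemma is the classical orthogonality argument for interpolants of Markov functions, which goes back to Gonchar; see~\cite[Section 2]{BBL}.

\begin{lemma}\label{lem:zeros}
Let $k\in\{l,l+1\}$, and let $P\in\PP_k$ and $Q\in\PP_l$ be real and not both zero. Then $F=P-z^\alpha Q$ has at most $k+l+1$ zeros in $\Sigma$, counted with multiplicity. If it has that many, then $P$ has $k$ and $Q$ has $l$ simple negative zeros, and $P,Q$ are coprime. If moreover $k=l$, then the residues of $P/Q$ are negative.
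\end{lemma}

\begin{proof}
Let $W$ be a real polynomial formed from zeros of $F$ in $\Sigma$. It has constant sign on $(-\infty,0]$. If $\deg V\le\deg W-k-2$, then $FV/W$ is analytic in $\Sigma$ and the residues of $PV/W$ sum to zero. Hence~\eqref{cut} gives $\int_0^\infty t^\alpha(QV/W)(-t)\,dt=0$.

If $\deg W>k+l+1$, the choice $V=Q$ yields $Q=0$, and then $F=P$ has too many zeros. If $\deg W=k+l+1$, then $Q\neq0$ is orthogonal to $\PP_{l-1}$, so it changes sign $l$ times on $(-\infty,0)$. The same argument applied to $z^{-\alpha}F$ makes $P\neq0$ orthogonal to $\PP_{k-1}$ with weight $t^{-\alpha}/W(-t)$, so $P$ changes sign $k$ times there. A common zero could be divided out, contradicting the bound in lower degree.

Finally, let $k=l$, $Q(-a)=0$ and $V=Q/(z+a)$. Since $(P/Q-z^\alpha)V^2/W$ is analytic in $\Sigma$,
\[
-\Res(P/Q,-a)\,\frac{V(-a)^2}{W(-a)}=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{t^\alpha V(-t)^2}{W(-t)}\,dt .\qedhere
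\]
\end{proof}

\begin{lemma}\label{lem:rouche}
With $P,Q,F$ as above and $0<\lambda<\sin\pi\alpha$, the function
\[
\Psi(z)=F(z)F(1/z)-\lambda^2Q(z)Q(1/z)
\]
has exactly twice as many zeros in $\Sigma$ as $F$.
\end{lemma}

\begin{proof}
We may divide out common factors of $P$ and $Q$. With $Y=z^\alpha Q/F$ we have $\Psi=F(z)F(1/z)\bigl(1-\lambda^2Y(z)Y(1/z)\bigr)$. On either side of the cut, $|\Im F|=\sin\pi\alpha\,|z^\alpha Q|$, so $F\ne0$ and $|Y|\le1/\sin\pi\alpha$ there. As $z\to0$ or $z\to\infty$, $Y$ tends to $0$ or $-1$, because $\alpha$ is not an integer. Apply Rouch\'e's theorem on $\{z\in\Sigma:1/M<|z|<M\}$ with $M$ large.
\end{proof}

The next lemma is Chebyshev's perturbation argument in unimodular form; compare~\cite{JS}. Let $K$ be $S_\Theta$ or $T_{\Theta,p}$, let $f$ be the target function, and write $e_s=\arg(s/f)$ on $K$. Identify the unit circle with $\mathbb R\cup\{\infty\}$ by a M\"obius coordinate $x$ that is finite on $K$.

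\begin{lemma}\label{lem:perturb}
The quantity $\max_K|e_s|$ has a minimizer in $\UU_m$. Suppose that $s\in\UU_m$ has degree $m'$ and $0<\max_K|e_s|<\pi$. Let $T(x)$ and $D(x)$ be real polynomials with $\deg T\le m+m'$, $\deg D\le m-m'$, and $D\ne0$ on $K$. If $e_sT/D<0$ wherever $|e_s|$ is maximal, then $s$ is not a minimizer. In particular, if $s$ is a minimizer, then $e_s$ equioscillates at $m+m'+2$ or more points.
\end{lemma}

\begin{proof}
The members of $\UU_m$ are the quotients $(A+iB)/(A-iB)$ with $A(x),B(x)$ real of degree at most $m$. After normalizing the coefficients, a minimizing sequence has a subsequence that converges off a finite set. Its limit is a minimizer.

Write $s$ in this form with $A,B$ coprime. On pairs of real polynomials of degree at most $m$, the map $(A_1,B_1)\mapsto AB_1-BA_1$ has a kernel of dimension $m-m'+1$. Its range therefore contains every real polynomial of degree at most $m+m'$. Choose a preimage of $T$. The function $s_t\in\UU_m$ built from $(DA+tA_1,DB+tB_1)$ satisfies
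\[
\arg\frac{s_t}{s}=\frac{2tT}{D(A^2+B^2)}+O(t^2)\quad\text{on }K,
\]
so it is better than $s$ for small $t>0$. For the last claim, take $D=1$ and let the zeros of $T$ separate the extrema of opposite sign.
\end{proof}

We will also use two standard facts. A real-analytic function that is alternately $\ge0$ and $\le0$ at $j$ points has at least $j-1$ zeros, counted with multiplicity. Distinct functions in $\UU_m$ and $\UU_{m'}$ agree at no more than $m+m'$ points of the circle, counted with multiplicity.

Now let $r$ solve Problem Z5($\alpha$), with degree $n'$ and error $\eps>0$. Comparison with $1$ and, if $n\ge1$, with $z$ gives $\eps<b$. By Lemma~\ref{lem:perturb}, any solution agrees with $r$ at $n+n'+1$ points, so $r$ is unique. Consequently $r$ is real and $r(1)=1$. The phase error has at least $n+n'+1$ zeros, so Lemma~\ref{lem:zeros} forces $n'=n$ and gives~\eqref{rn}.

The residues of $r$ are negative, so $0\le\arg r\le\pi$ on $\HH$. Since $r>0$ on $(0,\infty)$, the maximum principle improves this to
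\begin{equation}\label{sector}
0\le\arg r(z)\le\arg z,\qquad z\in\HH .
\end{equation}
Put $h(z)=r(z)/z^\alpha$, and let $e(\theta)=\arg h(e^{i\theta})$ be the continuous odd branch on $[-\pi,\pi]$. Its derivative is the value at $e^{i\theta}$ of $zh'/h=zr'/r-\alpha$. This rational function has degree at most $2n$ and equals $-\alpha$ at $0$. Its zeros are therefore exactly the $2n$ interior equioscillation points, and the ends of $S_\Theta$ are the other two. This proves Theorem~\ref{thm:five}(a).

The same count shows that $h$ decreases from $\infty$ to $0$ on $(0,\infty)$, that $e'(0)<0$, and that $e$ is monotone between consecutive critical points and beyond the last one. As $r(-1)=(-1)^n$, we get from~\eqref{sector} that
\begin{equation}\label{ends}
\bigl(e(2\Theta),e(\pi)\bigr)=
\begin{cases}(-\eps,\,-\pi\alpha),&n\text{ even},\\ (\eps,\,\pi(1-\alpha)),&n\text{ odd}.\end{cases}
\end{equation}

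\subsection{Proof of Theorems~\ref{thm:key} and~\ref{thm:five}(b,c)}

Fix a node set $Z$. For a function $g$ on $Z$ with $g(\bar z)=\overline{g(z)}$, define a real symmetric form on the real polynomials in $\PP_l$ by
\[
H_g(U,V)=\sum_Z\frac{gUV}{\Omega'}.
\]
We have $\sum_ZV/\Omega'=0$ for $V\in\PP_{N-2}$. By a dimension count, a function $G$ on $Z$ is the restriction of a member of $\PP_k$ if and only if $\sum_ZGV/\Omega'=0$ for all $V\in\PP_l$. By~\eqref{cut}, the quotient in~\eqref{lambda} is $H_{z^\alpha}(V,V)/\|V\|^2$. Write $\lambda=\lambda(Z,\alpha)>0$ and $\chi=\Omega'/|\Omega'|$.

\begin{lemma}\label{lem:dual}
Every $(P,Q)\in\PP_k\times\PP_l$ satisfies
\begin{equation}\label{dual}
\|P-z^\alpha Q\|\ge\lambda\|Q\|.
\end{equation}
If equality holds, then $Q$ is a complex combination of minimizers in~\eqref{lambda}, and $P$ is determined by $Q$. For each minimizer $Q$ there is a real $P\in\PP_k$ such that, on $Z$,
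\begin{equation}\label{level}
P=z^\alpha Q-\lambda\chi\overline Q,\qquad
(1-\lambda^2)Q=z^{-\alpha}P+\lambda\chi\overline P .
\end{equation}
\end{lemma}

\begin{proof}
Write $Q=Q_1+iQ_2$ with real polynomials $Q_1,Q_2$. The symmetry of $Z$ gives $\|Q_1\pm iQ_2\|^2=\|Q_1\|^2+\|Q_2\|^2$, so
\[
\lambda\|Q\|^2\le\sum_{j=1}^2H_{z^\alpha}(Q_j,Q_j)
=\sum_Z\frac{(z^\alpha Q-P)(Q_1-iQ_2)}{\Omega'}\le\|P-z^\alpha Q\|\,\|Q\|.
\]
In case of equality in~\eqref{dual}, each nonzero $Q_j$ is a minimizer, and $P$ is the orthogonal projection of $z^\alpha Q$ onto $\PP_k$. A minimizer $Q$ satisfies $\sum_Z(z^\alpha Q-\lambda\chi\overline Q)V/\Omega'=0$ for all $V\in\PP_l$, which gives the first identity in~\eqref{level}. The second follows by eliminating $\overline Q$ between the first and its conjugate.
\end{proof}

By~\eqref{dual}, every $\lambda(Z,\alpha)$ is a lower bound for the error. It therefore suffices to find $Z$ such that the eigenvalue $\lambda(Z,\alpha)$ is simple and is the error of some approximant. We will repeatedly use
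\begin{equation}\label{scale}
|e^{i\phi}\cos\eps-1|\le\sin\eps\quad\text{for }|\phi|\le\eps<\pi/2,\text{ with equality if }|\phi|=\eps .
\end{equation}

\medskip
\noindent\textbf{Case 1} (type $(n,n-1)$, $N=2n+1$).
Apply~\eqref{dual} and~\eqref{scale} with $Q=1$ and $P$ a multiple of $1$ or $z$. This gives $\lambda(Z,\alpha)<\sin\pi\alpha$ for every $Z$. The substitutions $t\mapsto1/t$ and $V(z)\mapsto z^{n-1}V(1/z)$ in~\eqref{lambda} give $\lambda(Z,1-\alpha)=\lambda(Z,\alpha)$.

We claim that $\lambda$ is simple for every $Z$. If not, some minimizer $Q$ has $P(0)=0$ in~\eqref{level}, say $P=zV$ with $V\in\PP_{n-1}$ real. Multiply the second identity in~\eqref{level} by $V/\Omega'$ and sum over $Z$:
\[
0=H_{z^{1-\alpha}}(V,V)+\lambda\sum_Z\frac{\bar z\,|V|^2}{|\Omega'|}
\ge\lambda\sum_Z\frac{(1+\Re z)|V|^2}{|\Omega'|}.
\]
Hence $P=0$, and then $Q=0$ by~\eqref{level}. This contradiction proves the claim.

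Write the nodes as $e^{\pm i\theta_j}$ with $0=\theta_0<\dots<\theta_n\le2\Theta$. When two nodes approach each other, $\|1\|\to\infty$, while $H_{z^\alpha}(1,1)$ stays bounded because $\Omega(-t)\ge((1+t)\cos\Theta)^N$. Thus $\lambda\to0$, and so $\lambda(Z,\alpha)$ attains its maximum at some $Z$. For this $Z$ take $(P,Q)$ from~\eqref{level}, and let
\[
\psi(\theta)=\bigl(|P-z^\alpha Q|^2-\lambda^2|Q|^2\bigr)\big|_{z=e^{i\theta}}=\Psi(e^{i\theta}),
\]
with $\Psi$ as in Lemma~\ref{lem:rouche}. The function $\psi$ is even and vanishes at the nodes.

Since $\lambda$ is simple, $\lambda$ and a suitably normalized $(P,Q)$ depend smoothly on the nodes. Differentiate the identity $\|P-z^\alpha Q\|^2-\lambda^2\|Q\|^2=0$ with respect to $\theta_j$, $j\ge1$. The variation of $(P,Q)$ contributes nothing, by~\eqref{dual}. Nor does the variation of the weights, since $\psi$ vanishes at the nodes. What remains is
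\[
\|Q\|^2\,\frac{\partial\lambda^2}{\partial\theta_j}=\frac{2\psi'(\theta_j)}{|\Omega'(e^{i\theta_j})|}.
\]
Maximality and evenness give $\psi'(\theta_j)=0$ for $0\le j<n$, and $\psi'(\theta_n)\ge0$ with equality if $\theta_n<2\Theta$.

The nodes thus supply at least $2(2n-1)+2=4n$ zeros of $\Psi$, which is all that Lemmas~\ref{lem:zeros} and~\ref{lem:rouche} allow. So the inner nodes are exactly double zeros, $\psi'(\theta_n)>0$, $\theta_n=2\Theta$, and there are no other zeros. It follows that $\psi\le0$ on $[-2\Theta,2\Theta]$, so $R_n=P/Q$ has error $\lambda$. Moreover $P-z^\alpha Q$ has $2n$ zeros in $\Sigma$, and Lemma~\ref{lem:zeros} locates the zeros and poles of $R_n$.

\medskip
\noindent\textbf{Case 2} (type $(n,n)$, $N=2n+2$).
Let $Z$ be the equioscillation set of $r=r_n$, and let $\eps=\eps_n$. By~\eqref{scale}, $r\cos\eps$ has error $\sin\eps$. We must show that $\lambda(Z,\alpha)=\sin\eps$ and that this eigenvalue is simple.

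On $Z$ we have $h=e^{-i\sigma\eps}$, where $\sigma=\pm1$ alternates and equals $1$ at the first node in $\HH$. Here $\Omega>0$ on $\mathbb R$, and $z^{-n-1}\Omega(z)$ is real on the circle with simple zeros at the nodes. It follows that $\chi=i\sigma z^n$. Write $V^*(z)=z^nV(1/z)$, and let $H_{\gamma,t}$ denote the form $H_g$ with $g=z^\gamma e^{i\sigma t}$. For $\gamma\in(0,1)$ the form $H_{\gamma,0}$ is positive definite, and
\begin{equation}\label{convex}
\sin\eps\,H_{\gamma,\pm t}=\sin(\eps-t)\,H_{\gamma,0}+\sin t\,H_{\gamma,\pm\eps},\qquad0\le t\le\eps .
\end{equation}

\begin{lemma}\label{lem:pick}
The form $H_{\alpha,-\eps}$ is positive semidefinite, and its kernel is spanned by the denominator of $r$. If $\alpha\ge1/2$, then $H_{\alpha,t}$ is positive definite for $0\le t\le\eps$. If $\alpha<1/2$, then $H_{1-\alpha,t}$ is positive definite for $|t|\le\eps$.
\end{lemma}

\begin{proof}
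Let $g$ be analytic on $\HH$ with $\Im g\ge0$, and extend it by $g(\bar z)=\overline{g(z)}$. Its Nevanlinna representation $g(z)=g_0+g_1z+\int\bigl(\frac1{x-z}-\frac x{1+x^2}\bigr)d\tau(x)$, with $g_1\ge0$ and $\tau\ge0$, gives
\[
H_g(V,V)=g_1v_n^2+\int_{\mathbb R}\frac{V(x)^2}{\Omega(x)}\,d\tau(x),
\]
where $v_n$ is the coefficient of $z^n$ in $V$. So $H_g$ is positive semidefinite, and it is definite unless $g$ is a real rational function of degree at most $n$. This is the easy half of Pick's theorem. By~\eqref{sector} it applies to $g=r$, which proves the first claim. It also applies to $g=z/r$, which has degree $n+1$, so $H_{1-\alpha,\eps}$ is definite.

Let $\gamma=\max(\alpha,1-\alpha)$. Put $\widehat h=h$ if $\alpha\ge1/2$, and $\widehat h=1/h$ otherwise. By~\eqref{sector}, $\widehat h$ maps $\HH$ into the half-plane $\eta\HH$, where $\eta=e^{-i\pi\gamma}$. Define
\[
\Phi(w)=\eta\,\frac{\kappa w-\eta}{w-\kappa\eta},\qquad\kappa=\frac{\cos\pi\gamma}{\cos\eps}.
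\]
Since $\eps<b$, we have $-1<\kappa\le0$. Thus $\Phi$ is an automorphism of $\eta\HH$. It interchanges $e^{i\eps}$ and $e^{-i\eps}$, and
\begin{equation}\label{imPhi}
\Im\Phi(w)=-\kappa\sin\pi\gamma\,\frac{|w-e^{i\eps}|^2}{|w-\kappa\eta|^2}\ge0\qquad\text{for }w>0 .
\end{equation}

Let $g=z^\gamma\Phi(\widehat h)$ on $\HH$. Then $\arg g$ is bounded and harmonic. Its limiting values on the negative axis lie in $[0,\pi]$ because $\Phi(\widehat h)\in\eta\HH$, and those on the positive axis do so by~\eqref{imPhi}. Hence $\Im g\ge0$ on $\HH$. If $\gamma>1/2$, then $g$ is not real on $(0,\infty)$, and if $\gamma=1/2$, then $g=z/r$. Either way $H_g$ is definite. On $Z$ we have $g=z^\gamma/\widehat h$, so $H_g$ is $H_{\alpha,\eps}$ if $\alpha\ge1/2$ and $H_{1-\alpha,-\eps}$ if $\alpha<1/2$. Now apply~\eqref{convex}.
\end{proof}

Suppose that $\lambda(Z,\gamma)=\sin t$ with $0<t\le\eps$, for some exponent $\gamma\in(0,1)$. Let $Q$ be a minimizer and let $c=\cos t$. The first identity in~\eqref{level} and the conjugate of the second become
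\[
z^\gamma Q=P+i\sigma\sin t\,Q^*,\qquad z^\gamma P^*=c^2Q^*+i\sigma\sin t\,P .
\]
The real polynomials $U_\pm=cQ\pm P^*$ are not both zero, and on $Z$ they satisfy
\begin{equation}\label{Upm}
z^\gamma e^{\mp i\sigma t}\,U_\pm=\pm U_\pm^* .
\end{equation}
Thus $U_\pm$ lies in the kernel of $H_{\gamma,\mp t}$. For $\gamma=1-\alpha>1/2$ this contradicts Lemma~\ref{lem:pick}. We record the conclusion for later use:
\begin{equation}\label{gap}
\lambda(Z,1-\alpha)>\sin\eps_n(\alpha)\qquad\text{if }\alpha<1/2 .
\end{equation}

Now take $\gamma=\alpha$, for which $t\le\eps$ by~\eqref{dual}. We claim that $U=U_-$ is zero. For $\alpha\ge1/2$ this follows from Lemma~\ref{lem:pick}.

Let $\alpha<1/2$, suppose $U\ne0$, and put $g=z^\alpha e^{i\sigma t}$. Since $|cg-z^\alpha|=\sin t$ on $Z$, we have $cH_g(V,V)\ge H_{z^\alpha}(V,V)-\sin t\,\|V\|^2\ge0$. The form $H_{z/g}=H_{1-\alpha,-t}$ is positive definite. By~\eqref{Upm}, $gU=-U^*$ and $(z/g)U^*=-zU$. Writing $U=\sum u_jz^j$, we get
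\[
0<H_{z/g}(U^*,U^*)=-\sum_Z\frac{zUU^*}{\Omega'}=-u_0u_n .
\]
So $U$ has a zero $a>0$, and $U^*$ vanishes at $1/a$. Put $V_1=U/(z-a)$ and $V_2=U^*/(z-1/a)$. Partial fractions give
\[
0\le H_g(V_1,V_1)=\frac{U^*(a)U'(a)}{\Omega(a)},\qquad
0<H_{z/g}(V_2,V_2)=-\frac{a^{1-2n}\,U^*(a)U'(a)}{\Omega(1/a)} .
\]
These inequalities are incompatible, which proves the claim.

It follows that $2cQ=U_+$ lies in the kernel of $H_{\alpha,-t}$. By~\eqref{convex} and Lemma~\ref{lem:pick}, $t=\eps$ and $Q$ is a multiple of the denominator of $r$. This completes the proof of Theorems~\ref{thm:key} and~\ref{thm:five}.

\subsection{Proof of Theorem~\ref{thm:six}}

Let $\alpha=1/p<1/2$ and $w=z^p$, so that $\sect_p(z)=zw^{-\alpha}$. Let $Z$ and $(P,Q)$ be as constructed above, for type $(n,n)$ if $p\nmid m$ and for type $(n,n-1)$ if $p\mid m$. Put $\lambda=\lambda(Z,\alpha)$, $c^2=1-\lambda^2$, and
\[
J_\gamma(U,V)=\|U-w^\gamma V\|^2-\lambda^2\|V\|^2 .
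\]
By Theorem~\ref{thm:key}, $J_\alpha\ge0$ on $\PP_k\times\PP_l$, and it vanishes only at multiples of $(P,Q)$. For $|w|=1$, expanding the squares shows that
\begin{equation}\label{flip}
|U-w^{-\alpha}V|^2-\lambda^2|V|^2=c^{-2}\bigl(|c^2V-w^\alpha U|^2-\lambda^2|U|^2\bigr).
\end{equation}

Suppose that $A/B\in\RR_{m,m}$ has error at most $\lambda$, so that
\begin{equation}\label{point}
|A-\sect_p\cdot B|^2-\lambda^2|B|^2\le0\quad\text{on }T_{\Theta,p}.
\end{equation}
Write $A=\sum_{j=0}^{p-1}z^jA_j(w)$ and $B=\sum_{j=0}^{p-1}z^jB_j(w)$. Then
\[
A-\sect_p\cdot B=(A_0-w^{1-\alpha}B_{p-1})+\sum_{j=1}^{p-1}z^j(A_j-w^{-\alpha}B_{j-1}).
\]
Average~\eqref{point} over the $p$th roots of each $w\in Z$, and sum with weights $1/|\Omega'(w)|$. The cross terms cancel, and~\eqref{flip} yields
\begin{equation}\label{blocks}
J_{1-\alpha}(A_0,B_{p-1})+c^{-2}\sum_{j=1}^{p-1}J_\alpha(c^2B_{j-1},A_j)\le0 .
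\end{equation}

\medskip
\noindent\textbf{Case 1} ($p\nmid m$).
All $A_j,B_j$ lie in $\PP_n$, and $J_{1-\alpha}$ is positive definite by~\eqref{gap}. Hence $A_0=B_{p-1}=0$, and every $(c^2B_{j-1},A_j)$ is a multiple of $(P,Q)$. Since $P/Q=c\,r_n$ with $c=\cos\eps_n$, we get $A/B=cz/r_n(z^p)$.

Conversely, $z/r_n(z^p)$ is unimodular of degree $pn+1\le m$ and has phase error $\eps_n$. By~\eqref{scale}, every $s\in\UU_m$ with phase error at most $\eps_n$ yields a function $cs$ with error at most $\lambda$. This proves both assertions of (a).

\medskip
\noindent\textbf{Case 2} ($m=pn$, unconstrained).
Now $A_0,B_0\in\PP_n$, and all other $A_j,B_j$ lie in $\PP_{n-1}$. Put $\widehat U=w^nU(1/w)$ for first arguments of $J$ and $\widehat V=w^{n-1}V(1/w)$ for second arguments. Then $J_{1-\alpha}(U,V)=J_\alpha(\widehat U,\widehat V)$, so all terms of~\eqref{blocks} vanish. Since $\deg P=n$, the pairs with $j\ge2$ are zero. Therefore
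\[
(A,B)=c_1\bigl(c^2zQ(w),\,P(w)\bigr)+c_2\bigl(\widehat P(w),\,z^{p-1}\widehat Q(w)\bigr)
\]
for some constants $c_1,c_2$. The choices $c_2=0$ and $c_1=0$ give the two functions in~\eqref{two}, which we call $F_1$ and $F_2$. Both have degree $m$. By~\eqref{flip} and the symmetry $w\mapsto1/w$, both have error $\lambda=E_n$, attained whenever $z^p\in Z$.

Suppose $c_1c_2\ne0$. When $z^p\in Z$, the left side of~\eqref{point} equals $2\Re(c_1\overline{c_2}X(z))$, where
\[
X(z)=P(w)\,\overline{z^{p-1}\widehat Q(w)}\,\Bigl[(F_1-\sect_p)\overline{(F_2-\sect_p)}-\lambda^2\Bigr].
\]
We have $X(\omega z)=\omega X(z)$. For $p\ge3$, the $p$ rotations of a nonzero number do not all lie in the closed left half-plane, so $X(z)=0$. The polynomials $P$ and $\widehat Q$ do not vanish on $S_\Theta$, and both errors in the bracket have modulus $\lambda$. Hence $F_1=F_2$ at $p(2n+1)>2m$ points, and so identically. But $F_1(0)=0$ and $F_2(0)=\infty$. This contradiction proves (b).

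\medskip
\noindent\textbf{Case 3} ($m=pn$, unimodular).
We sort the competitors by their winding between the arcs, as is done for multiband filters~\cite{Bo}. Let $s$ be unimodular with phase error below $\pi$, and let $\phi_s(\theta)$ be a continuous branch of $\arg s(e^{i\theta})$. On the arc centered at $\theta=2\pi j/p$ we have $\phi_s=2\pi j/p+e_s+2\pi N_j$ with $N_j\in\mathbb Z$. Call $\beta_j=N_{j+1}-N_j$ the \emph{index} of the $j$th gap.

We compare with the functions
\[
s_1(z)=\frac{z}{r_{n-1}(z^p;\alpha)},\qquad s_2(z)=\frac{r_{n-1}(z^p;1-\alpha)}{z^{p-1}},
\]
of degrees $m-p+1$ and $m-1$. Here we set $r_0=1$ for every exponent, and~\eqref{ends} still holds for it. Both phase errors equioscillate $2n$ times on each arc, ends included. Their amplitudes satisfy $\eps_{n-1}(\alpha)<\eps_{n-1}(1-\alpha)<\pi$. For $n\ge2$ this follows from~\eqref{gap} and Theorem~\ref{thm:key}, and for $n=1$ the amplitudes are $2\alpha\Theta$ and $2(1-\alpha)\Theta$.

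Each $s_i$ has the same index $\beta^{(i)}$ in every gap. With $\phi_{s_i}$ odd, it is given by $\phi_{s_i}(\pi/p)=\pi\alpha+\pi\beta^{(i)}$. By~\eqref{ends}, one of $s_1,s_2$ has index $0$, with positive error just before each gap and negative error just after it. The other has index $-1$ and the opposite signs.

First, $s_1$ is not optimal in $\UU_m$. In Lemma~\ref{lem:perturb}, let $T$ have as its zeros the $2m-p$ zeros of $e_{s_1}$. Let $D$ have one zero in each of the $p-1$ gaps that do not contain $x=\infty$. Since $e_{s_1}$ changes sign across each gap, $e_{s_1}T/D$ has the same sign at all extrema, and we can make that sign negative.

Now let $s$ be a minimizer, of degree $m'\le m$. Its error is less than $\eps_{n-1}(\alpha)$, so it agrees with each $s_i$ at $p(2n-1)=2m-p$ or more points of $T_{\Theta,p}$.

Consider $\phi_s-\phi_{s_i}$ across the $j$th gap, up to an additive multiple of $2\pi$. If $\beta^{(i)}=0$, it passes from $(-2\pi,0)$ to $2\pi\beta_j+(0,2\pi)$, so it meets $2\pi\mathbb Z$ at least $|\beta_j+1|$ times. If $\beta^{(i)}=-1$, it passes from $(0,2\pi)$ to $2\pi\beta_j+(0,2\pi)$, so it meets $2\pi\mathbb Z$ at least $|\beta_j|$ times. As $s=s_i$ has at most $m'+\deg s_i$ solutions, we obtain
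\[
\sum_{j=1}^p|\beta_j-\beta^{(2)}|\le1-(m-m'),\qquad
\sum_{j=1}^p|\beta_j-\beta^{(1)}|\le p-1-(m-m').
\]
The left sides add up to at least $p$. Hence $m'=m$, exactly one gap has index $\beta^{(1)}$, and all the others have index $\beta^{(2)}$.

Suppose two minimizers $s,\widetilde s$ have the same exceptional gap. We can then choose branches with $\phi_s-\phi_{\widetilde s}=e_s-e_{\widetilde s}$ on all arcs. By Lemma~\ref{lem:perturb}, this difference is alternately $\ge0$ and $\le0$ at $2m+2$ points. It has at least $2m+1$ zeros, so $s=\widetilde s$. The map $s(z)\mapsto\omega^{-1}s(\omega z)$ preserves the error and moves the exceptional gap by one step, so there are exactly $p$ minimizers. Finally, $s\cos\widetilde\eps$ has error $\sin\widetilde\eps$ and is neither of the functions~\eqref{two}, so $E_n<\sin\widetilde\eps$. This proves (c).

\section{Properties of the Solutions}\label{sec:prop}

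\subsection{Error}

Let $\mu(x)=\frac\pi2K(\sqrt{1-x^2})/K(x)$, where $K$ is the complete elliptic integral of the first kind. This is the modulus of the Gr\"otzsch ring, the unit disk slit along $[0,x]$. The function $\mu(x)+\log x$ decreases from $\log4$ to $0$ on $(0,1)$~\cite[Chapter 5]{AVV}.

For $\alpha=1/2$, the error found in~\cite{GN} is the solution of $\mu(\sin\eps_n)=(2n+1)\mu(\sin\Theta)$. This equation survives for every $\alpha$ with a bounded correction.

\begin{theorem}\label{thm:error}
In the setting of Theorem~\ref{thm:five},
\begin{equation}\label{degree}
\mu\Bigl(\frac{\sin\eps_n(\alpha)}{\sin\pi\alpha}\Bigr)=(2n+1+\delta)\,\mu(\sin\Theta),
\end{equation}
where $|\delta|<1$, and $\delta$ is positive, zero or negative together with $1-2\alpha$. For $n\ge1$ we have $|\delta|\,\mu(\sin\Theta)\le C_\alpha/n$, with $C_\alpha$ independent of $n$ and $\Theta$.
\end{theorem}

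\begin{proof}
Write $\eps=\eps_n(\alpha)$, let $\Lambda$ be the left side of~\eqref{degree}, and use the coordinate $\zeta=\xi+i\phi$. Let $\Pi$ be the strip $-\pi\alpha<\phi<\pi(1-\alpha)$ and let $I=[-i\eps,i\eps]$. The segment $I$ is geodesic in $\Pi$, and its ends are at pseudohyperbolic distance $\sin\eps/\sin\pi\alpha$. So $\Pi\setminus I$ has modulus $\Lambda$. Let $u$ be the Green potential in $\Pi$ of the Green equilibrium probability measure $\nu$ of $I$. Then $\Delta u=-2\pi\nu$ and $u=\Lambda$ on $I$. Let $\nu_+$ and $\nu_-$ be the masses of the upper and lower halves of $I$.

Likewise $\Sigma\setminus S_\Theta$ has modulus $\mu(\sin\Theta)$. Let $v$ be the harmonic function there that equals $1$ on $S_\Theta$ and $0$ on $\partial\Sigma$. It is the Green potential of a measure on $S_\Theta$ of mass $1/\mu(\sin\Theta)$.

\emph{A formula for $\delta$.} For $0<\phi<\eps$, apply Lemma~\ref{lem:rouche} with $P/Q=r_n\cos\phi$ and $\lambda=\sin\phi$. It shows that $h+1/h=2\cos\phi$ has at most $4n+2$ solutions in $\Sigma$, and equioscillation places that many on $S_\Theta$. Since $h$ is an open map, it takes no value in $\exp(I)$ off $S_\Theta$.

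By~\eqref{sector} we may define $\widetilde u=u\circ\log h$ on $\HH\cup(0,\infty)$, and extend it to $\Sigma$ by $\widetilde u(\bar z)=\widetilde u(z)$. This function is continuous, tends to $0$ at $\partial\Sigma$, equals $\Lambda$ on $S_\Theta$, and is harmonic off $S_\Theta\cup(0,\infty)$. It is therefore the Green potential of $-\Delta\widetilde u/2\pi$.

The map $\log h$ takes the upper half of $S_\Theta$ once over the lower half of $I$ and then $n$ times over $I$. So this measure has mass $2(n+\nu_-)$ on $S_\Theta$. On $(0,\infty)$, parametrized by the decreasing variable $\xi=\log h$, it is $\pi^{-1}u_\phi(\xi)\,|d\xi|$. The symmetry of the Green function, applied to $\widetilde u$ and $v$, gives
\[
\frac{\Lambda}{\mu(\sin\Theta)}=2(n+\nu_-)+\frac1\pi\int_{\mathbb R}v\,u_\phi\,d\xi ,
\]
where $v$ is evaluated at the point of $(0,\infty)$ with parameter $\xi$. That is,
\begin{equation}\label{delta}
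\delta=\nu_--\nu_++\frac1\pi\int_{\mathbb R}v\,u_\phi\,d\xi .
\end{equation}

\emph{Sign and size.} For $\alpha=1/2$, symmetry gives $\delta=0$. Otherwise let $\pm$ be the sign of $1-2\alpha$, and put $D(\zeta)=\pm(u(\zeta)-u(\bar\zeta))$ on $0\le\phi\le b$. This function is positive on the line $\phi=b$, vanishes on $\mathbb R$ and on $I$, and is harmonic elsewhere. So it is positive off $\mathbb R\cup I$, and subharmonic. It follows that $\pm u_\phi>0$ on $\mathbb R\setminus\{0\}$, and that $\pm(\nu_--\nu_+)$, which is the mass of $\Delta D/2\pi$, is nonnegative. Thus $\pm\delta>0$.

The function $L(\phi)=\int u(\xi+i\phi)\,d\xi$ vanishes at both edges of $\Pi$ and satisfies $L''=-2\pi\nu$. Hence $0<L'(-\pi\alpha)<2\pi$ and $|L'|<2\pi$. Since $0<v\le1$, formula~\eqref{delta} gives
\[
|\delta|\le|\nu_--\nu_++L'(0)/\pi|=|L'(-\pi\alpha)/\pi-1|<1 .
\]

\emph{Decay.} It suffices to show that $|\delta|\Lambda$ is bounded in terms of $\alpha$, because $\mu(\sin\Theta)\le\Lambda/(2n)$. If $\eps>b/2$, then $\Lambda$ itself is bounded, so let $\eps\le b/2$. Then $D\le M$ on the line $\phi=b$, with $M$ depending only on $\alpha$. The maximum principle gives
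\[
D\le\frac{M\phi}{b},\qquad D\le\frac{M}{\sqrt{b^2-\eps^2}}\,\Im\sqrt{\zeta^2+\eps^2}.
\]
The second majorant vanishes on $I$, so its Laplacian dominates that of $D$. Hence $|\nu_--\nu_+|\le M\eps/(\pi\sqrt{b^2-\eps^2})$, which is $O(e^{-\Lambda})$.

The first majorant gives $|u_\phi|\le M'=M/(2b)$ on $\mathbb R$. Replacing $u$ by $u+M'(\phi+\pi\alpha)$ in the definition of $\widetilde u$ therefore produces a positive superharmonic function on $\Sigma$. It is at least $\Lambda$ on $S_\Theta$, so it dominates $\Lambda v$. Thus
\[
\Lambda\Bigl|\int v\,u_\phi\,d\xi\Bigr|\le\int(u+\pi M')\,|u_\phi|\,d\xi\le M'L(0)+\pi M'|L'(0)|\le4\pi^2M'.
\]
With~\eqref{delta}, this bounds $|\delta|\Lambda$.
\end{proof}

\begin{corollary}
Uniformly in $\Theta\in(0,\pi/2)$,
\[
\sin\eps_n(\alpha)=\sin\pi\alpha\,\sin\eps_n(\tfrac12)\,\bigl(1+O(1/n)\bigr).
\]
Let $\rho=e^{2\mu(\sin\Theta)}$. For fixed $\Theta$ we have $\eps_n(\alpha)\sim4\sin(\pi\alpha)\rho^{-(n+1/2)}$ as $n\to\infty$. If $\alpha\le1/2$, and in particular if $\alpha=1/p$, then for every $n\ge0$,
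\[
\eps_n(\alpha)\le4\sin(\pi\alpha)\,\rho^{-(n+1/2)} .
\]
\end{corollary}

\begin{proof}
The monotonicity of $\mu(x)+\log x$ gives $|\log(x/y)|\le|\mu(x)-\mu(y)|$, so the first claim follows from Theorem~\ref{thm:error}. The second follows because $\mu(x)+\log x\to\log4$ as $x\to0$. For $\alpha\le1/2$ we have $\delta\ge0$, so
\[
\sin\eps_n(\alpha)\le\sin\pi\alpha\,\sin\eps_n(\tfrac12)\le\sin\bigl(\eps_n(\tfrac12)\sin\pi\alpha\bigr).
\]
Now use the bound $\eps_n(\frac12)\le4\rho^{-(n+1/2)}$ of~\cite[Theorem 3.2]{GN}.
\end{proof}

When $p\mid m$, these estimates enclose both errors of Theorem~\ref{thm:six}, since $\sin\eps_n<E_n<\sin\widetilde\eps<\sin\eps_{n-1}$.

\subsection{Connections with other functions}

\mbox{}

\smallskip
\noindent\textbf{Pad\'e approximants.}
The function $r_n$ interpolates $z^\alpha$ at $2n+1$ points of $S_\Theta$. As $\Theta\downarrow0$, any limit $(P,Q)$ of its normalized numerator and denominator therefore makes $P-z^\alpha Q$ vanish to order $2n+1$ at $1$. By Lemma~\ref{lem:zeros}, $P$ and $Q$ are coprime of degree $n$. So $r_n$ converges coefficientwise to the type $(n,n)$ Pad\'e approximant of $z^\alpha$ at $1$, as was shown in~\cite{GN} for $\alpha=1/2$.

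\smallskip
\noindent\textbf{Newton's method.}
For type $(1,0)$ the optimal nodes are $1$ and $e^{\pm2i\Theta}$, and~\eqref{lambda} and~\eqref{level} give
\[
E_1=\frac{\cos((1-2\alpha)\Theta)-\cos\Theta}{1+\cos\Theta},\qquad
R_1(z)=1+E_1+\frac{\sin2\alpha\Theta-E_1\sin\Theta}{\sin2\Theta}\,(z-1).
\]
The two solutions of Problem Z6$^*$($p$) in degree $m=p$ are thus explicit. As $\Theta\downarrow0$, the solution $zR_1(z^{-p})$ tends to $((p-1)z+z^{1-p})/p$, which is Newton's map for $z^p=1$.

\end{document}
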